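\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\enorm}[1]{\|#1\|_{\mathrm e}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
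\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Common complements of families of subspaces]
{Common complements of countable families of subspaces and the length metric
on orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the common complement problem for finite and countable families of
closed subspaces of a real or complex Hilbert space. A common complement exists
if and only if the associated orthogonal projections satisfy
$\sup_j\rho(P_i,P_j)<\pi$ for every $i$, where $\rho$ is the length metric. In
particular, finitely many subspaces have a common complement as soon as every
two of them do. This extends the theorem of Lauzon and Treil
[J.\ Funct.\ Anal.\ 212, 500--512] on pairs of subspaces. For subspaces of finite
codimension we also determine the optimal angles between the subspaces and the
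complement. They do not depend on the codimension.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide when finitely or countably many closed subspaces
$\cV_1,\cV_2,\dots$ of a Hilbert space $\cH$ have a \emph{common complement},
that is, a closed subspace $\cW$ such that
\[
 \cV_j\cap\cW=\{0\}\quad\text{and}\quad \cV_j+\cW=\cH\qquad\text{for all }j .
\]
In a finite-dimensional space it suffices that the dimensions agree
\cite{Todd}. In general, equality of dimensions and codimensions is not enough
even for two subspaces. The problem for pairs was solved by Lauzon and Treil
\cite{LT} and studied further in \cite{AC,DY,Giol}. Countable families of
finite codimension were treated by Noethen \cite{Noe}. For subspaces of
infinite dimension and codimension, the problem has to our knowledge remained
open already for three subspaces.

The answer is stated in terms of the length metric $\rho$ on the set of
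orthogonal projections: $\rho(P,Q)$ is the infimum of the lengths, in the
operator norm, of paths of orthogonal projections from $P$ to $Q$. Let $P_j$ be
the orthogonal projection onto $\cV_j$. Our main result is that a common
complement exists if and only if
\begin{equation}\label{eq:crit}
 \sup_j\rho(P_i,P_j)<\pi\qquad\text{for every }i .
\end{equation}
The space may be real or complex and need not be separable. In the separable
case we also express \eqref{eq:crit} through the dimensions of
$\cV_i\cap\cV_j^\perp$ and the essential norms of $P_i^\perp P_j$.

For finite families this is a theorem of Helly type: there is a common
complement whenever there is one for each pair. For infinite families the
uniformity in \eqref{eq:crit} is needed. We exhibit a sequence of subspaces
without a common complement in which every finite subfamily has one.

We obtain $\cW$ as the kernel of an operator whose restriction to each $\cV_j$
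is invertible. The operator is built by small corrections, one subspace at a
time. The difficulty is that a correction on one subspace may create a nonzero
Fredholm index on another, and no later small correction can remove it. We show
that \eqref{eq:crit} leaves enough room to avoid each such index separately. A
Baire category argument then avoids all of them at once.

Our second result concerns subspaces of the same finite codimension $k$. We
find a common complement that makes an angle of at least $\theta_j$ with
$\cV_j$, for all $j$, provided that
\[
 \sum_j\theta_j\le\frac\pi2\quad\text{(real case)},\qquad
 \sum_j\sin^2\theta_j\le1\quad\text{(complex case)}.
\]
Both conditions are sharp for every $k$. For $k=1$ these statements are the zone
theorem of Jiang and Polyanskii \cite{JP} and Ball's complex plank theorem
\cite{Ball}.

The material is arranged in the following way.

Section \ref{sec:prelim} collects facts on the length metric and the index, and
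connects the two (Lemma \ref{lem:mid}).

Section \ref{sec:box} contains the category argument (Lemma \ref{lem:01}, the
Zero--One Lemma) and the correction step (Proposition \ref{prop:step}).

In Section \ref{sec:main} we prove the criterion \eqref{eq:crit}
(Theorem \ref{thm:main}) and discuss its hypotheses.

Section \ref{sec:angles} is devoted to the sharp angle estimates
(Theorem \ref{thm:angles}).

In Section \ref{sec:appl} both theorems are applied to the problem of making
several operators invertible by a single perturbation.

\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are over $\F=\R$ or $\F=\C$. Subspaces are closed, projections
are orthogonal, and $P^\perp=I-P$. We set $\rho(P,Q)=\infty$ if no rectifiable
path joins $P$ to $Q$. Recall that
$\norm{P-Q}=\max\{\norm{Q^\perp P},\norm{P^\perp Q}\}$.

The subspace $\Ker Q$ is a complement of $\Ran P$ exactly when
$Q\colon\Ran P\to\Ran Q$ is invertible, that is, when this operator and its
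adjoint $P\colon\Ran Q\to\Ran P$ are both bounded below. Hence
\begin{equation}\label{eq:compl}
 \Ker Q\text{ is a complement of }\Ran P
 \quad\Longleftrightarrow\quad\norm{P-Q}<1 .
\end{equation}

We need the following relation between the norm and the length metric; see
Brown \cite{Brown} and Makarov and Seelmann
\cite[Corollary 4.2 and Theorem 4.3]{MS}. Appendix \ref{app:arcsine} recalls an
argument that covers real and nonseparable spaces.

\begin{proposition}\label{prop:arcsine}
For all projections $P$ and $Q$ one has $\arcsin\norm{P-Q}\le\rho(P,Q)$.
Equality holds if $\norm{P-Q}<1$.
\end{proposition}

Next we fix notation from Fredholm theory; see \cite[Section IV.5]{Kato}. Let
$A$ be a bounded operator between separable Hilbert spaces. We write
$A\in\Phi_+$ if $A$ has closed range and finite-dimensional kernel, and
$A\in\Phi_-$ if $A^*\in\Phi_+$. Both classes are open and invariant under
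compact perturbations. On the set $\Phi_+\cup\Phi_-$ of semi-Fredholm
operators, the index $\dim\Ker A-\dim\Ker A^*\in\mathbb Z\cup\{\pm\infty\}$ is
locally constant. By the spectral theorem for $|A|$, each of the following
properties is equivalent to $A\notin\Phi_+$:
\begin{itemize}
\item[(F1)] $Ax_n\to0$ for some weakly null sequence of unit vectors $x_n$;
\item[(F2)] for every $n$ there is an $n$-dimensional subspace $\cE$ with
$\norm{A|_\cE}<1/n$.
\end{itemize}

The essential norm $\enorm A$ is the distance from $A$ to the compact
operators. If it is positive, then $\norm{Ax_n}\to\enorm A$ for some weakly
null sequence of unit vectors. If $A$ is invertible and
$\enorm B\norm{A^{-1}}<1$, then $A+B$ is Fredholm of index zero.

\begin{definition}
An operator is \emph{obstructed} if it is semi-Fredholm of nonzero index.
Otherwise it is \emph{unobstructed}.
\end{definition}

The terminology is explained by a classical fact, cf.\ \cite{FK}. We state it
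together with an elementary property of weakly null sequences. Both are proved
in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:closure}
An unobstructed operator between separable Hilbert spaces of equal dimension is
a norm limit of invertible operators.
\end{lemma}

\begin{lemma}\label{lem:interp}
Let $(u_n)$ and $(v_n)$ be weakly null sequences in two Hilbert spaces, with
$\norm{v_n}\le r\norm{u_n}$. Then there is an operator $D$ with $\norm D\le r$
such that $Du_n-v_n\to0$ along a subsequence.
\end{lemma}

We now introduce the property of a pair of projections that is used in the
construction.

\begin{definition}
Let $\cH$ be separable and $0<c\le1$. A pair $(P,Q)$ of projections is
\emph{$c$-balanced} if
\begin{equation}\label{eq:defects}
 \dim(\Ran P\cap\Ker Q)=\dim(\Ker P\cap\Ran Q)
\end{equation}
or if $\min\{\enorm{P^\perp Q},\enorm{Q^\perp P}\}\ge c$.
\end{definition}

The two spaces in \eqref{eq:defects} are the kernels of
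$Q\colon\Ran P\to\Ran Q$ and of its adjoint. If \eqref{eq:defects} holds, the
partial isometry in the polar decomposition of this operator therefore extends
to a unitary operator. Under the other alternative, both ranges are
infinite-dimensional. Thus the projections of a balanced pair have equal rank.

The last result of this section shows that a distance less than $\pi$ forces a
pair to be balanced.

\begin{lemma}\label{lem:mid}
Let $0<\eta<\frac\pi2$.
\begin{itemize}
\item[(a)] If $\rho(P,Q)<\pi-2\eta$, then there is a projection $M$ with
\begin{equation}\label{eq:mid}
 \norm{M-P}\le\cos\eta\quad\text{and}\quad\norm{M-Q}\le\cos\eta .
\end{equation}
\item[(b)] If $\cH$ is separable and \eqref{eq:mid} holds for some projection
$M$, then $(P,Q)$ is $(\sin\eta)$-balanced.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a path of length less than $\pi-2\eta$ from $P$ to $Q$, and let $M$
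divide it into two parts of equal length. Apply Proposition \ref{prop:arcsine}
to each part.

(b) Put $\cV=\Ran P$ and $\cV'=\Ran Q$. By \eqref{eq:mid}, the restrictions
$M|_\cV$ and $M|_{\cV'}$ are invertible operators onto $\Ran M$, bounded below
by $\sin\eta$. Suppose that $\enorm{Q^\perp P}<\sin\eta$. Then
\[
 (M|_{\cV'})(Q|_\cV)=M|_\cV-MQ^\perp|_\cV
\]
is Fredholm of index zero. Hence so is $Q\colon\cV\to\cV'$, which gives
\eqref{eq:defects}. The case $\enorm{P^\perp Q}<\sin\eta$ is symmetric.
\end{proof}

\section{Boxes of operators}\label{sec:box}

The corrections will be chosen from convex sets of the following form.

\begin{hypothesis}\label{hyp}
Let $\cH$ and $\cK$ be separable, let $P$ be a projection in $\cH$, let
$S\in\cL(\cH,\cK)$, and let $r,s>0$. Denote by $\cB$ the \emph{box}
\[
 \cB=\{S+D\mid D\in\cL(\cH,\cK),\ \norm{DP}\le r,\ \norm{DP^\perp}\le s\}.
\]
For a subspace $\cV\subset\cH$ set
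\[
 \cN_\pm(\cV)=\{T\in\cB\mid T|_\cV\notin\Phi_\pm\},
\]
where $T|_\cV$ is regarded as an operator from $\cV$ to $\cK$.
\end{hypothesis}

We say that $T$ is (un)obstructed \emph{on} $\cV$ if $T|_\cV$ is. The first
lemma reduces countably many requirements of this kind to one at a time. It
uses Baire category in the strong$^*$ operator topology, a tool familiar from
the study of typical contractions \cite{EM}.

\begin{lemma}[The Zero--One Lemma]\label{lem:01}
Assume Hypothesis \ref{hyp}, and let $\cV_1,\cV_2,\dots$ be subspaces of $\cH$.
Suppose that for each $j$ some element of $\cB$ is unobstructed on $\cV_j$.
Then some element of $\cB$ is unobstructed on all $\cV_j$.
\end{lemma}

\begin{proof}
Give $\cB$ the strong$^*$ topology, in which $T_n\to T$ means that $T_n\to T$
and $T_n^*\to T^*$ strongly. The set $\cB$ is bounded and closed, and the spaces
are separable, so $\cB$ is completely metrizable. By (F2), applied to
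$T|_{\cV_j}$ and to its adjoint, the sets $\cN_\pm(\cV_j)$ are $G_\delta$ sets.

We claim that each of them is either empty or dense. Choose finite rank
projections $E_n\uparrow I_\cH$ commuting with $P$, and finite rank projections
$F_n\uparrow I_\cK$. Let $S+D\in\cB$ and $S+D'\in\cN_\pm(\cV_j)$, and put
\[
 D_n=F_nDE_n+F_n^\perp D'E_n^\perp .
\]
The operators $D_nP$ and $D_nP^\perp$ are block diagonal, with blocks of norm
at most $r$ and $s$, respectively. Hence $S+D_n\in\cB$. Since $D_n-D'$ has
finite rank, $S+D_n\in\cN_\pm(\cV_j)$. Finally, $D_n\to D$ in the strong$^*$
topology, which proves the claim.

By Baire's theorem, some $T\in\cB$ belongs to all those sets $\cN_\pm(\cV_j)$
that are nonempty. Suppose that $T$ is obstructed on $\cV_j$. Then $T$ lies
outside one of the two sets $\cN_\pm(\cV_j)$, so that set is empty. Thus every
element of $\cB$ is semi-Fredholm on $\cV_j$. As $\cB$ is convex, all these
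restrictions have the same nonzero index, contrary to the assumption.
\end{proof}

The next lemma gives tests for the sets $\cN_\pm$ to be nonempty.

\begin{lemma}\label{lem:tests}
Assume Hypothesis \ref{hyp}, and let $\cV'=\Ran Q$ for a projection $Q$ in
$\cH$.
\begin{itemize}
\item[(a)] Suppose that $z_n\in\cV'$ is weakly null, $\liminf\norm{z_n}>0$, and
for all large $n$
\begin{equation}\label{eq:testa}
 \norm{Sz_n}\le r\norm{Pz_n}+s\norm{P^\perp z_n}.
\end{equation}
Then $\cN_+(\cV')\ne\emptyset$.
\item[(b)] Suppose that $y_n\in\cK$ and $g_n\in\cH$ are weakly null,
$\liminf\norm{y_n}>0$, $QS^*y_n=Qg_n$, and for all large $n$
\begin{equation}\label{eq:testb}
 \norm{Pg_n}\le r\norm{y_n},\qquad\norm{P^\perp g_n}\le s\norm{y_n}.
\end{equation}
Then $\cN_-(\cV')\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $-Sz_n=v_n+v_n'$, where $v_n$ and $v_n'$ are nonnegative multiples of
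$-Sz_n$ with $\norm{v_n}\le r\norm{Pz_n}$ and
$\norm{v_n'}\le s\norm{P^\perp z_n}$. Apply Lemma \ref{lem:interp} to
$(Pz_n,v_n)$ and then, along the resulting subsequence, to
$(P^\perp z_n,v_n')$. This defines $D$ on $\Ran P$ and on $\Ker P$ so that
$S+D\in\cB$ and $(S+D)z_n\to0$ along a subsequence. Now use (F1).

(b) Apply Lemma \ref{lem:interp} in the same way to $(y_n,-Pg_n)$ and
$(y_n,-P^\perp g_n)$. This defines $PD^*$ and $P^\perp D^*$ so that
$S+D\in\cB$ and $D^*y_n+g_n\to0$ along a subsequence. Then $Q(S+D)^*y_n\to0$
along that subsequence, and $Q(S+D)^*$ is the adjoint of $(S+D)|_{\cV'}$.
\end{proof}

We come to the central step. An operator can be made invertible on one
subspace, with a controlled inverse, without becoming obstructed on any of the
others.

\begin{proposition}\label{prop:step}
Let $0<c,\delta\le1$ and put
\begin{equation}\label{eq:eps}
 \eps=\frac{c^2\delta^7}{20000}.
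\end{equation}
Let $P,Q_1,Q_2,\dots$ be projections in a separable space $\cH$ such that each
pair $(P,Q_j)$ is $c$-balanced. Set $\cV=\Ran P$, and let $\dim\cK=\dim\cV$.
Suppose that $T_0\in\cL(\cH,\cK)$ is a contraction that is unobstructed on
$\cV$ and on every $\Ran Q_j$.

Then there is $T\in\cL(\cH,\cK)$ with $\norm{T-T_0}\le3\delta$ that is
unobstructed on every $\Ran Q_j$ and for which $T|_\cV$ is invertible and
bounded below by $\eps$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:closure} there is an invertible $R\colon\cV\to\cK$ with
$\norm{R-T_0|_\cV}\le\eps$. Write $R=U|R|$ with $U\colon\cV\to\cK$ unitary, and
extend $U$ by zero on $\cV^\perp$. Let $\cB$ be the box with
\[
 S=T_0+\delta U,\qquad r=\delta-2\eps,\qquad s=\delta .
\]
Then $\norm S\le2$, and $\norm{T-T_0}\le3\delta$ for all $T\in\cB$.

The operator $U(|R|+\delta)\colon\cV\to\cK$ is invertible and bounded below by
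$\delta$. It differs from $S|_\cV$ by at most $\eps$, and from $T|_\cV$,
$T\in\cB$, by at most $\delta-\eps$. Hence $S|_\cV$ is invertible and bounded
below by $\delta-\eps>\delta/2$, while $T|_\cV$ is invertible and bounded below
by $\eps$.

In view of Lemma \ref{lem:01}, it remains to fix $Q=Q_j$ and to find an element
of $\cB$ that is unobstructed on $\cV'=\Ran Q$. Put
\[
 d=\frac{c\delta}{4},\qquad\text{so that}\qquad\eps=\frac{\delta^5d^2}{1250}.
\]

\smallskip
\emph{Case 1: $\min\{\enorm{P^\perp Q},\enorm{Q^\perp P}\}<d$.}
Since $d\le c$, the equality \eqref{eq:defects} holds. For
$G=Q|_\cV\colon\cV\to\cV'$, the operators
\[
 I-G^*G=PQ^\perp|_\cV\quad\text{and}\quad I-GG^*=QP^\perp|_{\cV'}
\]
are therefore unitarily equivalent. Consequently both essential norms are less
than $d<1$, and $G$ is Fredholm of index zero. Moreover,
\[
 (S|_{\cV'})G=S|_\cV-SQ^\perp|_\cV\quad\text{and}\quad
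 \enorm{SQ^\perp P}<2d\le\delta/2 .
\]
So $(S|_{\cV'})G$ is Fredholm of index zero, and hence so is $S|_{\cV'}$. Thus
$S$ is unobstructed on $\cV'$.

\smallskip
\emph{Case 2: $\enorm{P^\perp Q}\ge d$ and $\enorm{Q^\perp P}\ge d$.}
Suppose that every element of $\cB$ is obstructed on $\cV'$. The index is then
constant on $\cB$, so the restrictions to $\cV'$ all lie in $\Phi_+$ or all lie
in $\Phi_-$. We obtain a contradiction by showing that both $\cN_+(\cV')$ and
$\cN_-(\cV')$ are nonempty.

The operator $T_0+2\eps U=S-rU$ belongs to $\cB$. It is thus obstructed on
$\cV'$, whereas $T_0$ is not. By local constancy of the index, there is
$t\in[0,2\eps]$ such that the restriction of $L=T_0+tU$ to $\cV'$ is not
semi-Fredholm. Note that
\begin{equation}\label{eq:SL}
 S=L+(\delta-t)U,\qquad 0<\delta-t\le\delta .
\end{equation}

\emph{The set $\cN_+(\cV')$.} Choose weakly null sequences of unit vectors
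$x_n,x_n'\in\cV'$ with
\[
 Lx_n\to0,\qquad\norm{Px_n}\to p\in[0,1],\qquad
 \liminf\norm{P^\perp x_n'}\ge d .
\]
After replacing $(x_n')$ by a subsequence, we may assume that
$\langle x_n,x_n'\rangle$, $\langle Px_n,x_n'\rangle$ and
$\langle Sx_n,Sx_n'\rangle$ tend to zero. Put
\[
 z_n=x_n+\tau x_n',\qquad\tau=\frac{\delta^2d}{8}.
\]
Then $\norm{z_n}^2\to1+\tau^2$. Using \eqref{eq:SL}, we get
\begin{align}
 \limsup\norm{Sz_n}&\le\sqrt{\delta^2p^2+4\tau^2},\label{eq:up}\\
 \liminf\bigl(r\norm{Pz_n}+s\norm{P^\perp z_n}\bigr)
 &\ge\delta p-2\eps+\delta\sqrt{1-p^2+\tau^2d^2}.\label{eq:low}
\end{align}
If $p\ge\frac12$, the right-hand side of \eqref{eq:up} is at most
\[
 \delta p+\frac{4\tau^2}{\delta}=\delta p+\frac{\delta\tau d}{2}
 <\delta p-2\eps+\delta\tau d,
\]
because $2\eps<\delta^3d^2/16=\delta\tau d/2$. If $p<\frac12$, it is at most
$\delta p+2\tau<\delta p-2\eps+\delta/2$. In both cases it is strictly smaller
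than the right-hand side of \eqref{eq:low}. So \eqref{eq:testa} holds for large
$n$, and $\cN_+(\cV')\neq\emptyset$.

\emph{The set $\cN_-(\cV')$.} Choose weakly null sequences of unit vectors
$u_n\in\cK$ and $w_n\in\Ker Q$ with
\[
 QL^*u_n\to0,\qquad\liminf\norm{Pw_n}\ge d .
\]
The operator $PS^*=(S|_\cV)^*\colon\cK\to\cV$ is invertible, so we can define
$u_n'\in\cK$ by $PS^*u_n'=Pw_n$. The sequence $(u_n')$ is weakly null, and
\[
 \tfrac12\norm{Pw_n}\le\norm{u_n'}\le2/\delta .
\]
After replacing $(w_n)$ by a subsequence, we may assume that
$\langle u_n,u_n'\rangle\to0$. With $\sigma=\delta^2/6$ put
\[
 y_n=u_n+\sigma u_n',\qquad
 g_n=(\delta-t)U^*u_n+\sigma(S^*u_n'-w_n)+QL^*u_n .
\]
Both sequences are weakly null, and by \eqref{eq:SL}
\[
 S^*y_n-g_n=Q^\perp L^*u_n+\sigma w_n\in\Ker Q .
\]
The first term of $g_n$ lies in $\cV$, the second lies in $\cV^\perp$, and the
third tends to zero. Therefore
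\[
 \limsup\norm{Pg_n}\le\delta,\qquad
 \limsup\norm{P^\perp g_n}\le\sigma\Bigl(\frac4\delta+1\Bigr)\le\frac56\,s .
\]
On the other hand, $\liminf\norm{y_n}^2\ge1+\kappa$ with
$\kappa=\sigma^2d^2/4=\delta^4d^2/144<1$. Since $4\eps/\delta<\kappa/2$,
\[
 r^2(1+\kappa)\ge\delta^2\Bigl(1-\frac{4\eps}{\delta}\Bigr)(1+\kappa)
 >\delta^2\Bigl(1-\frac\kappa2\Bigr)(1+\kappa)>\delta^2 .
\]
So \eqref{eq:testb} holds for large $n$, and $\cN_-(\cV')\ne\emptyset$. This is
the required contradiction.
\end{proof}

\section{The criterion for a common complement}\label{sec:main}

We first iterate Proposition \ref{prop:step}. The resulting bounds depend on
nothing but the balance constants, and this will allow us to pass to
nonseparable spaces.

\begin{lemma}\label{lem:iter}
Let $c_1,c_2,\ldots\in(0,1]$. There are numbers $m_n>0$, with $m_n$ depending
only on $c_1,\dots,c_n$, for which the following holds. Let $P_1,P_2,\dots$ be
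projections in a separable space $\cH$ such that $(P_i,P_j)$ is $c_i$-balanced
for all $i,j$. Then there are a Hilbert space $\cK$ and a contraction
$T\colon\cH\to\cK$ such that $T|_{\Ran P_n}$ is invertible and bounded below by
$m_n$ for every $n$.
\end{lemma}

\begin{proof}
All $P_j$ have the same rank. Let $\cK$ have this dimension. The operator
$T_0=0$ is unobstructed on each $\Ran P_j$: its restriction has index zero if
the rank is finite, and is not semi-Fredholm otherwise. Define
\[
 \delta_1=\frac16,\qquad\eps_n=\frac{c_n^2\delta_n^7}{20000},\qquad
 \delta_{n+1}=\frac{\eps_n}{12}.
\]
Since $\delta_{n+1}\le\delta_n/2$, we have $\sum_{l\ge n}3\delta_l\le6\delta_n$.

Obtain $T_n$ from $T_{n-1}$ by Proposition \ref{prop:step}, with $P=P_n$,
$Q_j=P_j$, $c=c_n$ and $\delta=\delta_n$. The induction can continue, because
$T_n$ is unobstructed on every $\Ran P_j$ and $\norm{T_n}\le6\delta_1=1$. The
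operators $T_n$ converge in norm to a contraction $T$, and
\[
 \norm{T-T_n}\le6\delta_{n+1}=\eps_n/2 .
\]
As $T_n|_{\Ran P_n}$ is invertible and bounded below by $\eps_n$, the assertion
holds with $m_n=\eps_n/2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\{\cV_j\}$ be a finite or countable family of subspaces of a real or
complex Hilbert space $\cH$, and let $P_j$ be the projection onto $\cV_j$. The
following are equivalent:
\begin{itemize}
\item[(i)] the subspaces $\cV_j$ have a common complement;
\item[(ii)] $\sup_j\rho(P_i,P_j)<\pi$ for every $i$.
\end{itemize}
If $\cH$ is separable, they are also equivalent to:
\begin{itemize}
\item[(iii)] for every $i$ there is $c_i>0$ such that
\[
 \enorm{P_i^\perp P_j}\ge c_i\quad\text{and}\quad\enorm{P_j^\perp P_i}\ge c_i
\]
for all $j$ with $\dim(\cV_i\cap\cV_j^\perp)\ne\dim(\cV_i^\perp\cap\cV_j)$.
\end{itemize}
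\end{theorem}

\begin{proof}
Repeating a subspace if necessary, we may assume that $j$ runs over all
positive integers.

Let $\cW$ be a common complement, and let $Q$ be the projection onto
$\cW^\perp$. By \eqref{eq:compl} and Proposition \ref{prop:arcsine},
$\rho(P_j,Q)<\frac\pi2$ for all $j$. Hence
\[
 \sup_j\rho(P_i,P_j)\le\rho(P_i,Q)+\frac\pi2<\pi ,
\]
so (i) implies (ii).

Let $\cH$ be separable. Then (ii) implies (iii) by Lemma \ref{lem:mid}. If
(iii) holds, we may take $c_i\le1$, and Lemma \ref{lem:iter} gives an operator
$T$ that maps each $\cV_j$ bijectively onto $\cK$. Then $\Ker T$ is a common
complement.

It remains to deduce (i) from (ii) for arbitrary $\cH$. Choose
$\eta_i\in(0,\frac\pi2)$ with $\rho(P_i,P_j)<\pi-2\eta_i$ for all $j$. Lemma
\ref{lem:mid}(a) provides projections $M_{ij}$ within norm distance
$\cos\eta_i$ of both $P_i$ and $P_j$. The operators $P_j$ and $M_{ij}$ form a
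countable set of self-adjoint operators. Decomposing $\cH$ into cyclic
subspaces for this set, we get $\cH=\bigoplus_\alpha\cH_\alpha$, where each
$\cH_\alpha$ is separable and reduces all these operators.

By Lemma \ref{lem:mid}(b), the parts of $P_i$ and $P_j$ in $\cH_\alpha$ form a
$(\sin\eta_i)$-balanced pair. Lemma \ref{lem:iter} therefore yields
contractions $T_\alpha\colon\cH_\alpha\to\cK_\alpha$ whose restrictions to
$\cV_n\cap\cH_\alpha$ are invertible and bounded below by a number $m_n>0$
independent of $\alpha$. Thus $T=\bigoplus_\alpha T_\alpha$ maps each $\cV_n$
bijectively onto $\bigoplus_\alpha\cK_\alpha$, and $\Ker T$ is a common
complement.
\end{proof}

For a finite family, condition (ii) holds if and only if it holds for each
pair. This gives the announced theorem of Helly type.

\begin{corollary}\label{cor:helly}
Finitely many subspaces of a Hilbert space have a common complement if and only
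if every two of them do. Equivalently, if finitely many open unit balls in the
set of projections, with the norm metric, intersect pairwise, then they have a
common point.
\end{corollary}

\begin{remark}
For two subspaces of a separable space, (iii) fails exactly when
\eqref{eq:defects} fails and one of the operators $P_1^\perp P_2$,
$P_2^\perp P_1$ is compact. This is the criterion of Lauzon and Treil
\cite[Remark 0.5]{LT}, in the form given in \cite[Section 4]{AC}. Giol
\cite[Proposition 6.2]{Giol} showed that a pair has a common complement exactly
when some projection lies at norm distance less than $1$ from both. Neither
result is used in the proof above.
\end{remark}

Corollary \ref{cor:helly} does not extend to infinite families, even if pairs
are replaced by arbitrary finite subfamilies.

\begin{proposition}
In $\cH=\ell^2\oplus\ell^2\oplus\F$ let
\[
 \cV_0=\ell^2\oplus\{0\}\oplus\{0\},\qquad
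 \cV_j=\{x\oplus j^{-1}x\oplus\lambda\mid x\in\ell^2,\ \lambda\in\F\},\quad j\ge1 .
\]
Every finite subfamily of $\{\cV_j\}_{j\ge0}$ has a common complement, but the
whole family has none.
\end{proposition}

\begin{proof}
For $i,j\ge1$ we have $\cV_i\cap\cV_j^\perp=\{0\}$ and
$\cV_0\cap\cV_j^\perp=\{0\}$, whereas $\cV_0^\perp\cap\cV_j$ has dimension one.
Moreover,
\[
 \enorm{P_0^\perp P_j}=\enorm{P_j^\perp P_0}=(1+j^2)^{-1/2}.
\]
So condition (iii) of Theorem \ref{thm:main} holds for every finite subfamily
and fails, at $i=0$, for the whole family.
\end{proof}

Countability cannot be dropped from Theorem \ref{thm:main}. The family of all
lines in $\F^2$ satisfies (ii) and has no common complement.

\section{Sharp estimates in finite codimension}\label{sec:angles}

The numbers $m_n$ of Lemma \ref{lem:iter} bound the angles between $\cW$ and
$\cV_n$ from below, but they decay very fast, and we make no claim that they
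are optimal. In finite codimension there is no index obstruction, and the
optimal bounds can be found.

The proof adapts to the Grassmannian the polynomial method for plank problems
of Ortega-Moreno \cite{OM1,OM2} and Zhao \cite{Zhao}. The device of cutting
zones of unequal widths into strips of equal width is due to Glazyrin, Karasev
and Polyanskii \cite{GKP}. What we add is that one should maximize a product of
determinants and rotate a single principal vector. Along such a rotation the
degree of each determinant is independent of the codimension.

\begin{theorem}\label{thm:angles}
Let $\{\cV_j\}$ be a finite or countable family of subspaces of the same finite
codimension $k\ge1$ in $\cH$, and let $0<\theta_j\le\frac\pi2$. Assume that
\begin{equation}\label{eq:budget}
 \sum_j\theta_j\le\frac\pi2\quad\text{if }\F=\R,\qquad
 \sum_j\sin^2\theta_j\le1\quad\text{if }\F=\C .
\end{equation}
Then there is a common complement $\cW$ such that
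\begin{equation}\label{eq:angle}
 \dist(w,\cV_j)\ge\sin\theta_j\,\norm w\qquad\text{for all }w\in\cW
 \text{ and all }j .
\end{equation}
\end{theorem}

\begin{proof}
Put $E_j=P_j^\perp$. This projection has rank $k$, and
$\dist(w,\cV_j)=\norm{E_jw}$. Any $k$-dimensional subspace satisfying
\eqref{eq:angle} is a common complement.

It suffices to consider finite families with strict inequality in
\eqref{eq:budget}. Indeed, let $J_n\colon\F^k\to\cH$ be an isometry onto a
solution for the indices $j\le n$ and the angles $\frac{n}{n+1}\theta_j$. A
subsequence converges weakly to a contraction $J$. Since $E_j$ has finite rank,
\[
 \norm{E_jJx}\ge\sin\theta_j\,\norm x\ge\sin\theta_j\,\norm{Jx},\qquad x\in\F^k .
\]
So $J$ is injective, and $\cW=\Ran J$ satisfies \eqref{eq:angle}. For a finite
family we may replace $\cH$ by the sum of the ranges of the $E_j$, and so
assume that $\dim\cH<\infty$.

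For a subspace $\cW$ with orthonormal basis $w_1,\dots,w_k$ and for
$0\le\varphi<\frac\pi2$, set
\[
 p_j(\cW,\varphi)=
 \det\bigl(\langle(E_j-\sin^2\varphi\,I)w_a,w_b\rangle\bigr)_{a,b=1}^k .
\]
This is a real-valued, real analytic function of $\cW$ on the connected
Grassmannian, and it does not vanish at $\cW=\Ran E_j$. Hence finitely many
such functions are simultaneously nonzero at some point.

Suppose that $\cW$ violates \eqref{eq:angle} for some $j$. The smallest
eigenvalue of the compression of $E_j$ to $\cW$ is then $\sin^2\alpha$ with
$0\le\alpha<\theta_j$. Choose the basis so that $w_1$ is a corresponding
eigenvector. We can write
\begin{equation}\label{eq:principal}
 w_1=\cos\alpha\;v+\sin\alpha\;e
\end{equation}
with unit vectors $v\in\Ker E_j$ and $e\in\Ran E_j$ that are orthogonal to
$w_2,\dots,w_k$. For $\alpha>0$ this follows from $E_jw_1\perp w_a$, $a\ge2$.
For $\alpha=0$ take $v=w_1$; a suitable $e$ exists because $E_j$ has rank $k$.

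\smallskip
\emph{The real case.} For $h>0$ put $n_i=\lceil\theta_i/(2h)\rceil$ and
$n=\sum_in_i$. Since $\sum_i\theta_i<\frac\pi2$, we can fix $h$ so small that
\begin{equation}\label{eq:h}
 2nh<\frac\pi2 .
\end{equation}
With $\varphi_l=(2l-1)h$, let $\cW$ maximize the modulus of
\[
 F(\cW)=\prod_i\prod_{l=1}^{n_i}p_i(\cW,\varphi_l).
\]
Assume that \eqref{eq:angle} fails for some $j$. In the notation of
\eqref{eq:principal}, there is $l\le n_j$ with $|\alpha-\varphi_l|\le h$. Put
\[
 \cW(t)=\spn\{\cos t\;v+\sin t\;e,\ w_2,\dots,w_k\}.
\]
Each determinant is a quadratic form in the first basis vector. So
$f(t)=F(\cW(t))$ is a nonzero real trigonometric polynomial of degree at most
$2n$, and $|f|$ is maximal at $t=\alpha$. The matrix defining
$p_j(\cW(t),\varphi_l)$ has first row $(\sin^2t-\sin^2\varphi_l,0,\dots,0)$,
whence $f(\varphi_l)=0$.

By a classical lemma of M.~Riesz, a nonzero real trigonometric polynomial of
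degree at most $N$ has no zero at distance less than $\frac\pi{2N}$ from a
point of maximal modulus; see, e.g., \cite[Lemma 2.1]{GKP}. Hence
$h\ge\frac{\pi}{4n}$, which contradicts \eqref{eq:h}.

\smallskip
\emph{The complex case.} Put $s_i=\sin^2\theta_i$ and $s=\sum_is_i<1$. Let
$\cW$ maximize the nonnegative function
\[
 F(\cW)=\prod_ip_i(\cW,0)^{s_i}.
\]
Assume that \eqref{eq:angle} fails for some $j$. Since $F(\cW)>0$, we have
$\alpha>0$ in \eqref{eq:principal}. For $z\in\C$ put
$\cW_z=\spn\{v+ze,w_2,\dots,w_k\}$, so that $\cW=\cW_{\tan\alpha}$. The number
$p_i(\cW_z,0)$ is the squared modulus of the determinant of
$E_i\colon\cW_z\to\Ran E_i$. Thus
\[
 p_i(\cW_z,0)=\frac{|a_i+b_iz|^2}{1+|z|^2}
\]
for some $a_i,b_i\in\C$, with $a_j=0$. Consequently
\[
 F(\cW_z)=\psi(|z|)\,G(z),\qquad\psi(r)=\frac{r^{2s_j}}{(1+r^2)^{s}},
\]
where $\log G$ is subharmonic. The function $\psi$ is strictly increasing as
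long as $r^2/(1+r^2)<s_j/s$, in particular on $(0,\tan\theta_j)$. Fix $r$ with
$\tan\alpha<r<\tan\theta_j$. By the maximum principle, $G(z)\ge G(\tan\alpha)>0$
for some $z$ with $|z|=r$. Then $F(\cW_z)>F(\cW)$, a contradiction.
\end{proof}

The conditions \eqref{eq:budget} cannot be weakened for any $k$ or any choice
of the angles.

\begin{proposition}
Let $k\ge1$, and suppose that the numbers $\theta_j\in(0,\frac\pi2]$ violate
\eqref{eq:budget}. Then some Hilbert space over $\F$ contains subspaces $\cV_j$
of codimension $k$ for which no common complement satisfies \eqref{eq:angle}.
\end{proposition}

\begin{proof}
In the real case, open arcs of lengths $2\theta_j$ can be placed so as to cover
a circle of length $\pi$. Hence a plane $\Pi\subset\R^{k+1}$ contains lines
$\cV_j$ such that every line in $\Pi$ makes an angle less than $\theta_j$ with
some $\cV_j$. Every $k$-dimensional subspace of $\R^{k+1}$ contains a line of
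$\Pi$, so it violates \eqref{eq:angle}.

In the complex case, take the spaces $\cV_j^\perp$ mutually orthogonal. Then
$\sum_j\dist(w,\cV_j)^2\le\norm w^2$ for all $w$.
\end{proof}

\begin{remark}
Noethen \cite{Noe}, motivated by the multiplicative ergodic theorem,
constructed common complements whose angles with $\cV_j$ decay
subexponentially. His argument, which was not aimed at the best exponent, gives
a lower bound of order $j^{-5k}$. Theorem \ref{thm:angles} gives order
$j^{-1-\gamma}$ in the real case and $j^{-1/2-\gamma}$ in the complex case, for
every $\gamma>0$ and with constants independent of $k$. For $N$ subspaces, the
best common angle that can be guaranteed is $\frac{\pi}{2N}$ over $\R$ and
$\arcsin\frac1{\sqrt N}$ over $\C$.
\end{remark}

\section{Applications}\label{sec:appl}

Applied to graph subspaces, the two theorems become statements about
simultaneous invertibility. We begin with unbounded operators.

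\begin{corollary}
Let $A_1,\dots,A_N$, $N\ge2$, be closed operators from $\cH_1$ to $\cH_2$.
Suppose that for every two of them there is a bounded operator whose addition
makes both boundedly invertible. Then there is $X\in\cL(\cH_1,\cH_2)$ such that
all the operators $A_j+X$ are boundedly invertible.
\end{corollary}

\begin{proof}
By the closed graph theorem, the complements of $\cV_0=\{0\}\oplus\cH_2$ in
$\cH_1\oplus\cH_2$ are the graphs of bounded operators. The graph of $-X$ is a
complement of the graph $\cV_j$ of $A_j$ exactly when
$A_j+X\colon\Dom A_j\to\cH_2$ is bijective. So every two of the subspaces
$\cV_0,\dots,\cV_N$ have a common complement, and Corollary \ref{cor:helly}
applies.
\end{proof}

For matrices we obtain bounds that do not depend on the size or on the norms of
the given matrices.

\begin{corollary}
Let $\{A_j\}$ be a finite or countable family of $k\times k$ matrices over
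$\F$, and let $t_j>0$. Assume that $\sum_jt_j\le1$ if $\F=\R$, and that
$\sum_jt_j^2\le1$ if $\F=\C$. Then there is a $k\times k$ matrix $X$ over $\F$
with $\norm X\le1$ such that every $A_j+X$ is invertible and
\[
 \norm{(A_j+X)^{-1}}\le\frac1{t_j}.
\]
\end{corollary}

\begin{proof}
For small $s>0$, let $\cV_j\subset\F^k\oplus\F^k$ be the graph of $-sA_j$. Put
$\theta_j=st_j$ in the real case and $\theta_j=\arcsin(t_j\sin s)$ in the
complex case. Add to the family the subspace $\{0\}\oplus\F^k$ with the angle
$\frac\pi2-s$. Then \eqref{eq:budget} holds.

The complement given by Theorem \ref{thm:angles} is the graph of a matrix
$sX_s$ with $\norm{sX_s}\le\tan s$. For $x\in\F^k$,
\[
 s\norm{(A_j+X_s)x}\ge\dist(x\oplus sX_sx,\cV_j)\ge\sin\theta_j\,\norm x .
\]
Any limit point $X$ of $X_s$ as $s\downarrow0$ has the required properties.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:arcsine}}\label{app:arcsine}

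The zero projection is isolated, so we may assume that $P,Q\ne0$. The number
$\beta(P,Q)=\arcsin\norm{P-Q}$ is the Hausdorff distance between the unit
spheres of $\Ran P$ and $\Ran Q$ for the angular metric
$\arccos\operatorname{Re}\langle x,y\rangle$. It therefore satisfies the
triangle inequality. Apply this inequality along finer and finer partitions of
a path, and use that $\arcsin x/x\to1$ as $x\to0$. This gives $\beta\le\rho$.

If $\norm{P-Q}<1$, then $\Ran Q$ is the graph of a bounded operator
$X\colon\Ran P\to\Ker P$. Write its polar decomposition as $X=J\tan\Theta$ with
$\Theta=\arctan|X|$. Then $\sin\norm\Theta=\norm{P^\perp Q}\le\norm{P-Q}$. The
skew-adjoint operator $Y=J\Theta P-(J\Theta P)^*$ satisfies
$e^Yx=\cos\Theta\,x+J\sin\Theta\,x$ for $x\in\Ran P$. So the path
$e^{tY}Pe^{-tY}$, $0\le t\le1$, joins $P$ to $Q$. Its length is
$\norm{YP-PY}=\norm\Theta\le\beta(P,Q)$. \qed

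\section{Proofs of Lemmas \ref{lem:closure} and \ref{lem:interp}}
\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:closure}]
Let $A$ be unobstructed and $\eps>0$. Let $\cE$ and $\cF$ be the spectral
subspaces of $|A|$ and $|A^*|$ for the interval $[0,\eps]$. Then $A$ maps
$\cE^\perp$ bijectively onto $\cF^\perp$, and maps $\cE$ into $\cF$ with norm at
most $\eps$. If $A$ has index zero, the polar decomposition shows that
$\dim\cE=\dim\cF$. If $A$ is not semi-Fredholm, both spaces are
infinite-dimensional. In either case, replace $A|_\cE$ by $\eps$ times a
unitary operator from $\cE$ onto $\cF$. The result is invertible and lies
within $2\eps$ of $A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
The projections of a weakly null sequence onto a fixed finite-dimensional
subspace tend to zero. Passing to a subsequence and orthogonalizing, we
therefore find two sequences $(u_n')$ and $(v_n')$, each consisting of mutually
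orthogonal vectors, with $u_n-u_n'\to0$ and $v_n-v_n'\to0$. Shortening $v_n'$
by amounts that tend to zero, we may assume that
$\norm{v_n'}\le r\norm{u_n'}$. Define $Du_n'=v_n'$, and set $D=0$ on the
orthogonal complement of the vectors $u_n'$.
\end{proof}

\end{document}
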